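\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ceff}{C_{\mathrm{eff}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{Uniform triangulations are recurrent\\ along every large connected set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that a uniform planar triangulation with $n$ vertices, seen from a
  uniform point of an arbitrary connected set of size much larger than
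  $\log n$, has only recurrent local limits. The set may be chosen after
  looking at the triangulation, and the order $\log n$ is sharp. All these
  limits have volume growth exponent $4$, walk dimension $4$ and spectral
  dimension $2$.

  The main step is a lattice animal bound: no large connected set can have a
  positive density of patterns that are sufficiently rare in the UIPT. We
  combine it with uniform resistance estimates and with a capacity version of
  the circle packing argument of Benjamini and Schramm.
\end{abstract}

\section{Introduction}

The \textbf{uniform infinite planar triangulation} (\textbf{UIPT}) of Angel
and Schramm \cite{AS} describes a large uniform triangulation of the sphere
near a typical vertex. Many vertices of interest are far from typical. They lie
on a geodesic, on the boundary of a ball, on an interface, or in a growing
cluster. Such sets have vanishing density, and rooting the map in one of them
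leads to a new infinite triangulation. For instance, a limit along a geodesic
has a doubly infinite geodesic through its root (see \cite{Di} for
quadrangulations). A limit along the boundary of a hull contains the
\textbf{half plane UIPT}.

Gurel-Gurevich and Nachmias \cite{GN}, building on Benjamini and Schramm
\cite{BS}, proved that the UIPT is recurrent. Their theorem requires a uniform
root, and other roots have needed separate arguments. Angel and Ray \cite{AR}
treated the half plane UIPT by a decomposition into independent layers.
Budzinski and Leh\'ericy \cite{BL} treated the uniform half plane map by
self-duality. Here we show that no structure at all is needed from the set of
roots, other than being connected and not too small.

Throughout, triangulations may have multiple edges but no loops. Let $T_n$ be a
uniform rooted triangulation of the sphere with $n$ vertices, and let $T$ be
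the UIPT. Let $S_n$ be a random finite connected set of vertices of a
triangulation $M_n$. We call the sequence $(M_n,S_n)$ \textbf{admissible} if
one of the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item $M_n=T_n$ and $|S_n|/\log n\to\infty$ in probability.
\item $M_n=T$, the set $S_n$ contains the root, and $|S_n|\to\infty$ in
  probability.
\end{enumerate}
The dependence of $S_n$ on $M_n$ is arbitrary. Write $B(x,r)$ for graph balls,
$p_k$ for the transition probabilities of simple random walk, and $\tau_r$ for
its exit time from the ball of radius $r$ about the root.

\begin{mainthm}\label{thm:main}
  Let $(M_n,S_n)$ be admissible and let $\rho_n$ be a uniform vertex of $S_n$.
  Then $(M_n,\rho_n)$ is tight in the local topology, and every subsequential
  limit $(M,\rho)$ is almost surely recurrent. Moreover, almost surely,
  \[
  |B(\rho,r)|=r^{4+o(1)},\qquad
  \mathbf E^M_\rho\,\tau_r=r^{4+o(1)},\qquad
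  p_{2k}(\rho,\rho)=k^{-1+o(1)} .
  \]
\end{mainthm}

The size condition cannot be relaxed to $|S_n|\ge c\log n$, since there are
sets of that size with transient limits (Proposition~\ref{P:sharp}).

Taking $S_n$ to be all vertices gives the UIPT. In that case the exponents are
due to Angel \cite{An03}, Gwynne and Miller \cite{GM}, and Gwynne and
Hutchcroft \cite{GH}. Taking the boundary of a hull recovers the theorem of
\cite{AR}, as we explain in Section~\ref{sec:ext}. Theorem~\ref{thm:main}
applies equally to geodesics, first passage geodesics, self-avoiding and
loop-erased walks, interfaces of spin systems, and DLA clusters. It needs no
description of the limits.

The reason behind Theorem~\ref{thm:main} is a transfer principle which has
nothing to do with random walks. A set of faces is \textbf{connected} if it is
connected in the dual graph. A property of a face $f$ is \textbf{$r$-local} if
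it depends only on the submap formed by the faces within dual distance $r$ of
$f$, with $f$ marked. Let $\pi(A)$ be the probability that the root face of $T$
has property $A$.

\begin{mainthm}\label{thm:rare}
  There is an absolute constant $K$ such that the following holds. Let
  $r\ge2$, and let $A$ be an $r$-local property with $\pi(A)\le r^{-K}$. Call a
  finite connected set of faces $F$ \emph{dense} if at least $|F|/r$ of its
  faces have $A$. There are $c,C>0$, depending only on $r$, such that for all
  $m,n$,
  \begin{align*}
    \P(T\text{ has a dense set of $m$ faces containing the root face})
    &\le Ce^{-cm},\\
    \P(T_n\text{ has a dense set of $m$ faces})&\le Cn^{7/2}e^{-cm}.
  \end{align*}
\end{mainthm}

Thus any estimate for the UIPT that is local and holds with superpolynomially
high probability is inherited by all the limits in Theorem~\ref{thm:main}.
Theorem~\ref{thm:rare} is an analogue of the bounds on greedy lattice animals
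in \cite{CGGK}. The difference is that here the weights and the lattice are the
same random object.

\subsection{Outline of proof}

A union bound over connected sets of size $m$ costs $e^{Cm}$, which is far more
than the rare patterns can pay for. Instead we encode only enough information
to steer a peeling exploration to the patterns, at a cost of $O(\log r)$ bits
per pattern. The code also tells the exploration when it is about to touch a
pattern. At that moment the pattern is still unexplored, so the Markov property
applies. The length of the exploration is controlled by an exponential tail
bound on the volume of balls, uniform over all Boltzmann polygons.

Next we show that, with superpolynomially high probability, the conductance in
$T$ from distance $r$ to distance $r^{1+\delta}$ is at most $r^\delta$, and
resistances inside the ball are at most $r^\delta$. As in \cite{GM}, this uses
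the coupling of $T$ with a mated-CRT map. Theorem~\ref{thm:rare} carries these
bounds to $M$, and the three exponents follow.

Errors of order $r^\delta$ are much too large to decide recurrence. For that we
use connectedness a second time. A ball of radius $r$ about a vertex of $S_n$
contains at least $r$ vertices of $S_n$, yet has capacity only $r^\delta$. A
circle packing argument shows that, in a planar graph, the number of vertices
with poor resistance is controlled by the capacity. Hence most vertices of
$S_n$ have good resistance.

\paragraph{Organization.}
Section~\ref{sec:background} states the known results that we use.
Theorem~\ref{thm:rare} is proved in Section~\ref{sec:rare}, and the estimates
for the UIPT in Section~\ref{sec:regular}. Section~\ref{sec:limits} gives
tightness and the exponents, and Section~\ref{sec:rec} gives recurrence.
Sharpness and some remaining questions are in Section~\ref{sec:ext}.

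%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}

\subsection{Planar maps and networks}

We write $d$ for graph distance and $B^*(f,r)$ for the set of faces within dual
distance $r$ of a face $f$. The dual of a triangulation is cubic, so
$|B^*(f,r)|\le3^{r+1}$. For a set $U$ of vertices, $\vol U$ is the sum of their
degrees. Rooted maps converge locally if every ball about the root stabilizes.
The UIPT is the local limit of $T_n$. It is one-ended, its root degree has an
exponential tail \cite{AS}, and its dual satisfies the mass transport
principle.

The energy of a function on the vertices is $\cE(g)=\sum_{uv}(g(u)-g(v))^2$,
summed over edges. The conductance $\Ceff(U,U')$ is the least energy of a
function equal to $1$ on $U$ and to $0$ on $U'$. Its reciprocal, the
resistance, is the least energy of a unit flow from $U$ to $U'$. The constants
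$c,C$ may change from line to line.

\subsection{Peeling}

For the facts in this subsection see \cite{AS,An03,CLG}. Let $\alpha=2/27$. The
\textbf{Boltzmann $\ell$-gon} gives a triangulation of a simple $\ell$-gon with
$k$ inner vertices probability $\alpha^k/Z_\ell$, where
\[
Z_\ell=\frac{(2\ell-4)!}{(\ell-2)!\,\ell!}\Big(\frac94\Big)^{\ell-1}
\asymp9^\ell\ell^{-5/2},\qquad Z_\ell\le Z_{\ell+1}\le9Z_\ell .
\]
A $2$-gon may be filled trivially, by gluing its two sides. The expected number
of triangles is $m(\ell)=\ell(4\ell-7)/3$. The \textbf{Boltzmann sphere}
consists of a root face glued to a Boltzmann $3$-gon. We denote its law by
$\P_B$. It has $n$ vertices with probability of order $n^{-5/2}$, and is then
distributed as $T_n$.

A \textbf{peeling} exploration reveals one face at a time. The unrevealed part
consists of holes with simple boundaries, which are filled by conditionally
independent Boltzmann polygons. Peeling a side of a hole of perimeter $\ell$
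has the following outcomes.
\begin{itemize}[nosep]
\item A triangle with a new vertex, with probability
  $\alpha Z_{\ell+1}/Z_\ell\le2/3$.
\item A triangle splitting the hole into holes of perimeters $i+1$ and
  $\ell-i$, with probability $Z_{i+1}Z_{\ell-i}/Z_\ell$.
\item If $\ell=2$, the closing of the hole, with probability $1/Z_2$.
\end{itemize}
Put $q_i=Z_{i+1}9^{-i}\asymp i^{-5/2}$. Then
\begin{equation}\label{eq:q}
  \sum_{i\ge1}iq_i=\frac13,\qquad
  q_i\le\frac{Z_{i+1}Z_{\ell-i}}{Z_\ell}\le Cq_i\quad\text{for }i<\ell/2 .
\end{equation}
In the half plane UIPT $H$, peeling finds a new vertex with probability $2/3$.
On each side, it cuts off a Boltzmann $(i+1)$-gon with probability $q_i$. The
infinite part that remains is an independent copy of $H$ \cite{An05}.

A \textbf{pattern} is a finite submap revealed by peeling from a face with a
marked side. Suppose that a pattern $Q$ has $v$ vertices and holes of
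perimeters $p_1,p_2,\dots$. The probability that $Q$ occurs at the root of $T$,
with hole $i$ the infinite one, is
\begin{equation}\label{eq:UIPT}
  w_i(Q)\,\gamma(p_i),\qquad
  w_i(Q)=\alpha^{v-p_i}\prod_{j\ne i}Z_{p_j},\qquad
  \gamma(p)\asymp\alpha^pZ_p\,p^3 .
\end{equation}
In particular, a pattern with $N$ faces is at most $CN^3$ times as likely in
$T$ as under $\P_B$. If we peel $T$ and fill in the finite holes, the perimeter
increases by at most one at each step, and after $t$ steps is of order
$t^{2/3}$ in probability.

We also use that the diameter of a Boltzmann $\ell$-gon, divided by
$\sqrt\ell$, is tight \cite{AHS}.

\subsection{Mating of trees}\label{sec:mating}

The following facts are needed only in Section~\ref{sec:regular}.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} \emph{The encoding} \cite[Section~2]{BHS}. The UIPT, with an
  independent fair colouring of its vertices, is encoded by a two-sided walk
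  $(L,R)$ whose steps are i.i.d.\ and uniform on $\{(1,0),(0,1),(-1,-1)\}$.
  Times $i\in\Z$ correspond bijectively to edges $e_i$, with $e_0$ the root.
  Shifting time moves the root, and $d(e_i,e_{i+1})$ is bounded.

  Cut the walk after time $0$ whenever $L$ and $R$ simultaneously reach new
  strict minima. The pieces are i.i.d. Pieces with increment $(-i-1,-j-1)$ are
  in bijection with triangulations of an $(i+j+2)$-gon with coloured inner
  vertices, and a piece with $3k+2(i+j)+1$ steps gives $k$ inner vertices. The
  polygon is a submap of $T$, up to identifications on its boundary. The start
  of the piece and the successive new minima of $L$ in it correspond, up to
  bounded distance, to successive boundary edges of the polygon.

\item\label{M2} \emph{The coupling} \cite[Theorem~1.9 and Lemma~1.11]{GHS20}.
  Let $\cG$ be the mated-CRT map with parameter $\sqrt{8/3}$. Its vertex set is
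  $\Z$. For every $A$ and $n$ there is a coupling in which the following holds
  with probability $1-O(n^{-A})$. There are root-preserving maps $\phi$ (from
  $T$ to $\cG$) and $\psi$ (from $\cG$ to $T$) between the parts encoded by
  $[-n,n]$, with $\psi(i)$ at bounded distance from $e_i$. Each edge of either
  part is assigned a path in the other, joining the images of its endpoints.
  The lengths of these paths, the number of them through any vertex, and the
  displacements of $\phi\psi$ and $\psi\phi$ are $O((\log n)^C)$.

  If $n$ is a large enough power of $r$, the two parts contain the balls of
  radius $r^5$ about the roots with probability $1-O(r^{-A})$.

\item\label{M3} \emph{The embedding} \cite{DMS}. Let $\eta$ be a space-filling
  $\mathrm{SLE}_6$ with $\eta(0)=0$, parametrized by the area measure of an
  independent $\sqrt{8/3}$-quantum cone in the circle average embedding. For
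  each $\eps>0$ we may identify vertex $i$ of $\cG$ with the \textbf{cell}
  $\eta([(i-1)\eps,i\eps])$. The cells form a locally finite cover of the plane
  and have disjoint interiors. Two cells are adjacent when they share a
  nontrivial boundary arc. Hence the cells meeting a connected open set, or a
  line segment, span a connected subgraph.

\item\label{M4} \emph{Size and shape of cells.} With probability
  $1-O(\eps^c)$, all cells meeting the disc $D(0,1/2)$ have diameter between
  $\eps^C$ and $\eps^c$. The upper bound is \cite[Lemma~2.7]{GMS}. The lower
  bound is in \cite[Section~3.1.3]{DG}, with \cite[Lemma~A.3]{GHS19} covering
  the singularity at $0$.

  For each $b\in(0,1)$, the following holds with superpolynomially high
  probability as $a_0\to0$ \cite[Proposition~3.4 and Remark~3.9]{GHM}. For all
  $a\le a_0$, every segment of $\eta$ in the unit disc with diameter at least
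  $a^{1-b}$ contains a disc of radius $a$.
\end{enumerate}

\subsection{Circle packings}

A finite simple planar graph of bounded degree is contained in a simple
triangulation of bounded degree. By the Circle Packing Theorem and the Ring
Lemma, this triangulation is the tangency graph of a packing of discs in which
tangent discs have bounded ratio of radii \cite{BS,GN}.

\begin{lemma}[{\cite[Corollary~3.3]{GN}}]\label{L:annulus}
  In such a packing, suppose that $D(z,a)$ contains one of the discs, and let
  $t\ge2$. The resistance between the vertices with centres in $D(z,a)$ and
  those with centres outside $D(z,ta)$ is at least $c\log t$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rare patterns in connected sets}\label{sec:rare}

In this section all distances are dual distances. The distance from a boundary
edge $e$ of a polygon is measured inside the polygon, starting from the
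triangle at $e$.

\subsection{The volume of a ball}

The next bound is a discrete counterpart of Le Gall's moment estimates for the
Brownian sphere \cite{LG}. Its uniformity in $\ell$ is essential for us.

\begin{lemma}\label{L:volume}
  Let $N_s$ be the number of triangles within distance $s$ of a given boundary
  edge of a Boltzmann $\ell$-gon. There is $\kappa>0$ such that
  $\E\exp(\kappa N_s/s^4)\le2$ for all $\ell\ge2$ and $s\ge1$.
\end{lemma}

\begin{proof}
  We compare the ball with an Eden cluster, which is a peeling process
  \cite{CLG}. A side of a hole is \emph{active} if it is the given edge or
  belongs to a revealed triangle. Peel each active side at rate one. By
  induction, the active sides of each hole form an arc. Let $N(t)$ be the
  number of triangles revealed by time $t$, and put $w=100(s+1)^2$.

  The ball has at most $2^{s+1}$ triangles, and each is reached after at most
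  $s+1$ exponential waiting times. Given the polygon, the probability that one
  of them is missed by time $\sqrt w$ is at most $(4e^{-5})^{s+1}<1/2$. By
  Jensen's inequality it therefore suffices to show that
  $\E\exp(cN(\sqrt w)/w^2)\le C$.

  We label holes \emph{large} or \emph{small}. The initial hole, and any child
  of a small hole, is large if its perimeter exceeds $w$. A child of a large
  hole is large if its perimeter exceeds $w/2$. A hole with perimeter $\ell$
  and $z$ active sides has potential
  \[
  \varphi=z+w\quad\text{if it is large},\qquad
  \varphi=2m(\ell)/w\quad\text{if it is small}.
  \]
  Note that $2m(w+1)/w\ge2w+1$, and that $2m(\ell)/w\le3\ell^2/w\le w$ for
  $\ell\le w/2$. So a change of label can only lower the potential.

  For a side $e$ of a hole, let $\Delta_e$ be the change in total potential
  when $e$ is peeled, and let $I_e$ be the indicator that a triangle is
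  revealed. We claim that if $\lambda\le1/w$ and $\mu\le\lambda/w$, then for
  each hole
  \begin{equation}\label{eq:drift}
    \sum_{e\text{ active}}\E\big(e^{\lambda\Delta_e+\mu I_e}-1\big)
    \le C_*\lambda\varphi/\sqrt w ,
  \end{equation}
  with an absolute constant $C_*$.

  Consider first a small hole. Let $X$ be $2/w$ times the sum of $I_e$ and the
  change in $\sum m(\text{perimeter})$. Then $\E X=0$ by the definition of $m$,
  and $\lambda\Delta_e+\mu I_e\le\lambda X$. A split whose shorter part has
  perimeter $i+1$ gives $|X|\le Ci\ell/w$, and the other outcomes give
  $|X|\le C\ell/w$. Hence $|X|\le Cw$ and, by \eqref{eq:q},
  $\E X^2\le C\ell^{5/2}/w^2$. The sum in \eqref{eq:drift} is thus at most
  $C\lambda^2\ell^{7/2}/w^2\le C\lambda\varphi/\sqrt w$.

  Now consider a large hole. Suppose that $e$ has $x$ consecutive active sides
  to its left and $x'$ to its right. We define $\xi\ge\Delta_e$ as follows. For
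  a new vertex, $\xi=1$. For a split whose shorter part has perimeter $i+1$ and
  lies to the left, set
  \[
  \xi=\begin{cases}
    3(i+1)^2/w-i\,\mathbf 1\{i\le x,\ i<w/10\},& i+1\le w/2,\\
    w+1,& i+1>w/2,
  \end{cases}
  \]
  and similarly on the right. The term $-i$ accounts for active sides that pass
  to a small hole. We have $|\xi|\le Cw$, and \eqref{eq:q} gives
  $\E\xi^2\le C\sqrt w$. Since $2\sum iq_i=2/3$, it also gives
  \[
  \E\xi\le C\big((x+1)^{-1/2}+(x'+1)^{-1/2}+w^{-1/2}\big).
  \]
  Summed over the active arc, this is at most
  $C(\sqrt z+z/\sqrt w)\le C\varphi/\sqrt w$. The other terms in the expansion
  of the exponential contribute at most $Cz(\mu+\lambda^2\sqrt w)$. This proves
  \eqref{eq:drift}.

  Let $\Phi(t)$ be the total potential. Take
  $\lambda(t)=w^{-1}e^{-C_*t/\sqrt w}$ and $\mu=e^{-C_*}w^{-2}$. By
  \eqref{eq:drift}, $\exp(\lambda(t)\Phi(t)+\mu N(t))$ is a supermartingale on
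  $[0,\sqrt w]$. As $\Phi(0)\le3w$, we get $\E e^{\mu N(\sqrt w)}\le e^3$.
\end{proof}

By the remark following \eqref{eq:UIPT}, Lemma~\ref{L:volume} and
Cauchy--Schwarz, every $r$-local property $A$ satisfies
\begin{equation}\label{eq:compare}
  \pi(A)\le Cr^{12}\,\P_B(\text{the root face has }A)^{1/2}.
\end{equation}
In particular, if $f_0$ is the root face of $T$,
\begin{equation}\label{eq:tail}
  \P\big(|B^*(f_0,r)|>xr^4\big)\le Cr^{12}e^{-cx}.
\end{equation}

\subsection{Patterns near a boundary edge}

A pattern that is rare in $T$ is also rare near the boundary of any hole.

\begin{lemma}\label{L:patch}
  Let $A$ be $r$-local, let $V\ge r+3$, and let $e$ be a boundary edge of a
  Boltzmann $\ell$-gon. Consider the event that some triangle $f$ within
  distance $r+3$ of $e$ has property $A$, is at distance more than $r+2$ from
  the outer face, and satisfies $|B^*(f,r+1)|\le V$. This event has probability
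  at most $CV^8\pi(A)$.
\end{lemma}

\begin{proof}
  Mark a side of $f$, and let $Q$ be the pattern obtained by peeling all sides
  of all faces of $B^*(f,r)$ in breadth-first order. It determines whether $f$
  has $A$, and its holes have perimeter at most $3V$. One hole, say the $i$th,
  contains the outer face. Its boundary encloses a disc containing $f$.

  Emptying this disc leaves a \emph{ring}. By this we mean a map of the
  $\ell$-gon whose inner faces are triangles, except for one distinguished
  simple $p$-gon, which has a marked side and is within distance $r+4$ of $e$.
  Give a ring with $k$ inner vertices weight $\alpha^k/Z_\ell$, and let $a(p)$
  be the total weight of the rings with a given $p$. The expected number of
  triangles $f$ as in the statement is at most $\sum_{Q,i}a(p_i)w_i(Q)$. By
  \eqref{eq:UIPT} this is at most
  \begin{equation}\label{eq:ring}
    \pi(A)\max_{p\le3V}a(p)/\gamma(p).
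  \end{equation}

  To bound $a(p)$ we fill the ring with something else. Peel $T$ from its root
  face by a fixed rule, filling in finite holes, until the perimeter first
  equals $p$. With probability at least $c$, uniformly in $p\ge2$, this takes
  at most $Cp^2$ steps. Let $\mathcal Q_p$ be the set of possible outcomes on
  this event. Each $Q'\in\mathcal Q_p$ has one hole, and
  $\gamma(p)\sum_{Q'}w_1(Q')\ge c$. Every boundary edge of $Q'$ belongs to a
  face within distance $Cp^2$ of its root face.

  Gluing $Q'$ into a ring gives a triangulation of the $\ell$-gon with a marked
  triangle and side, within distance $r+Cp^2$ of $e$. This operation is
  injective. Indeed, we recover $Q'$ by running the same peeling rule from the
  marked triangle and filling in the holes that do not contain the outer face.
  Lemma~\ref{L:volume} now gives
  \[
  c\,a(p)/\gamma(p)\le a(p)\sum_{Q'}w_1(Q')\le3\,\E N_{r+Cp^2}\le C(r+p^2)^4 .
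  \]
  Substituting in \eqref{eq:ring} proves the lemma.
\end{proof}

\subsection{Exploring a connected set}

\begin{prop}\label{P:code}
  There is an absolute constant $K_0$ such that the following holds. Let
  $r\ge2$ and $V\ge4r$ be integers, and let $A$ be $r$-local with
  $\pi(A)\le V^{-K_0}$. Let $E_k$ be the event that some connected set of at
  most $kV^2$ faces contains the root face, and contains $k+1$ faces $y$, at
  mutual distances more than $20r$, which have $A$ and satisfy
  $|B^*(y,r+1)|\le V$. Then $\P_B(E_k)\le C2^{-k}$ for all $k\ge1$.
\end{prop}

\begin{proof}
  Put $s=V^2$. To \emph{explore to depth $t$} from a side $e$ of a hole means
  to reveal, by breadth-first peeling, the triangles of that hole within
  distance $t$ of $e$.

  \emph{Codes.} A code is a pair $(I,J)$ of finite sets of positive integers.
  It defines a peeling exploration from the root face. Number the sides of the
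  revealed faces in order of appearance, and go through them in this order. If
  a side has its number in $I$ and still lies on a hole when its turn comes,
  make a \emph{move}: explore to depth $s$ from it. Whenever a move is about to
  peel a side with its number in $J$, interrupt it for a \emph{test}: explore
  to depth $5r$ from that side, in its current hole. The move then resumes,
  skipping the sides that have already been peeled. A test \emph{succeeds} if
  the event of Lemma~\ref{L:patch} occurs for its side and hole. Since
  $2r+6\le5r$, this is decided by what the test reveals.

  \emph{Every configuration in $E_k$ has a successful code.} Discard one of the
  $k+1$ faces so that the others, $y_1,\dots,y_k$, are at distance more than
  $10r$ from the root face. Tour a spanning tree of the connected set, starting
  at the root face. Call \emph{targets} the faces $y_j$ and every $s$th face of
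  the tour. There are at most $3k$ targets. Each is joined to the root face by
  a chain of targets with gaps at most $s$.

  We build the code as the exploration runs, using knowledge of the whole map.
  Put a side in $I$ if, at its turn, its hole has an unrevealed target within
  distance $s$ of it. Put a side in $J$ if a move is about to peel it and would
  thereby reveal the first face of one of the balls $B^*(y_j,r+3)$.

  Each move reveals a new target, so $|I|\le3k$. Suppose that some target is
  never revealed. Then some unrevealed target is within distance $s$ of the
  final revealed region. Consider the side through which a shortest path to it
  leaves that region. The rest of the path was already unrevealed at the turn
  of this side, so a move would have revealed the target. Hence all targets are
  revealed.

  A test triggered by $y_j$ reveals only faces within distance $6r+3$ of $y_j$,
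  so it does not touch the balls around the other $y_i$. Therefore each $y_j$
  triggers exactly one test. At that time $B^*(y_j,r+3)$ is entirely
  unrevealed, so it lies in the tested hole and the test succeeds. Thus
  $|J|=k$, all tests succeed, and at least $\max(I\cup J)/3$ faces are
  revealed.

  \emph{The union bound.} Fix a code with $|I|\le3k$ and $|J|=k$, and let
  $b=\max(I\cup J)$. By the Markov property and Lemma~\ref{L:patch}, the
  probability of $k$ successful tests is at most $\beta^k$, where
  $\beta=CV^8\pi(A)$.

  Let $N'$ and $N''$ be the sums of the sizes of the balls explored by the
  moves and by the tests. Each ball lies in a hole which is a Boltzmann polygon
  when its move or test starts, and the ball is known when it ends. By
  Lemma~\ref{L:volume}, $\E e^{\kappa N'/s^4}\le8^k$ and
  $\E e^{\kappa N''/s^4}\le2^k$. So $b/3$ faces are revealed with probability
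  at most $C8^ke^{-\kappa b/(6s^4)}$. Taking the geometric mean of the two
  bounds, the code is successful with probability at most
  \[
  C(8\beta)^{k/2}e^{-\theta\max I}e^{-\theta\max J},\qquad
  \theta=\kappa/(24s^4).
  \]
  The sum of $e^{-\theta\max I}$ over sets $I$ of size $j$ equals
  $(e^\theta-1)^{-j}$. Summing over codes gives
  $\P_B(E_k)\le C(C\beta^{1/2}s^{16})^k$, which is at most $C2^{-k}$ when $K_0$
  is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
  We first work under $\P_B$, with connected sets $F$ of $m$ faces containing
  the root face. Call a face $f$ \emph{heavy} if $|B^*(f,20r)|>r^b$, where $b$
  is a large absolute integer. A dense set $F$ contains either $m/(2r)$ heavy
  faces, or $m/(2r)$ faces that have $A$ and are not heavy.

  In the first case let $V=3^{400r+1}$, which bounds the size of every ball of
  radius $400r$. Then $F$ has at least $m/(2rV)$ heavy faces at mutual
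  distances more than $400r$. Being heavy is $20r$-local, and by
  \eqref{eq:tail} it has probability at most
  $Cr^{12}e^{-cr^{b-4}}\le V^{-K_0}$. So Proposition~\ref{P:code} applies, with
  $20r$ in place of $r$.

  In the second case let $V=r^b$. Then $F$ has at least $m/(2rV)$ faces that
  have $A$, are not heavy, and are at mutual distances more than $20r$.
  Proposition~\ref{P:code} applies if $K=bK_0$.

  In both cases we take $k+1=\lceil m/(2rV)\rceil$, so that $m\le kV^2$ for
  large $m$. A dense set of size $m$ containing the root face thus has
  $\P_B$-probability at most $Ce^{-cm}$. This event is $(m+r)$-local, so
  \eqref{eq:compare} gives the bound for $T$. For $T_n$, conditioning on the
  size costs a factor $Cn^{5/2}$, and a union bound over the root face costs a
  factor $2n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity of the UIPT}\label{sec:regular}

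We return to ordinary graph distances. For $\delta\in(0,1/2]$, call a vertex
$x$ \textbf{$(r,\delta)$-regular} if:
\begin{enumerate}[label=(\alph*),nosep]
\item $r^{4-\delta}\le|B(x,r)|\le\vol B(x,r)\le r^{4+\delta}$;
\item $\Ceff\big(B(x,r),B(x,r^{1+\delta})^c\big)\le r^\delta$;
\item in the subgraph induced by $B(x,r^{1+\delta})$, the resistance from $x$
  to each vertex of $B(x,r)$ is at most $r^\delta$.
\end{enumerate}

\begin{prop}\label{P:regular}
  For all $\delta$ and $A$, the root of $T$ is $(r,\delta)$-regular with
  probability $1-O(r^{-A})$.
\end{prop}

The use of Euclidean test functions and random line segments in the embedding
\ref{M3} comes from \cite{GMS,GM}. To obtain an arbitrary exponent $A$, we
first need to control distances along the encoding.

\subsection{Distances along the encoding}

\begin{lemma}\label{L:boundary}
  Let $x,y$ be boundary vertices of a Boltzmann $\ell$-gon, at most $b$ edges
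  apart along the boundary. Then
  $\P(d(x,y)>Ck\sqrt b)\le C\ell^{5/2}e^{-ck}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
  With probability $q_{\ell-1}$, the first peeling step in $H$ cuts off a
  Boltzmann $\ell$-gon on the right. This polygon is attached to the rest of
  $H$ along one edge, so it is isometrically embedded. It is therefore enough
  to prove the bound in $H$, without the factor $\ell^{5/2}$. Identify
  $\partial H$ with $\Z$.

  We first show that $\P(d(0,b)\le C\sqrt b)\ge c$. Start peeling $b$ edges to
  the left of $0$. Always continue at a newly exposed edge, chosen by a fair
  coin when there are two. The number of boundary edges between the peeled edge
  and $0$ is a random walk. Its nonzero steps are $+1$ with probability $1/3$
  and $-i$ with probability $q_i$. It is centred and attracted to a
  $3/2$-stable process, so with probability at least $c$ it leaves $(0,2b)$ by
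  a jump into $[-2b,-b]$. That jump cuts off a Boltzmann polygon of perimeter
  at most $4b+1$ containing $0$ and $b$. With probability at least $1/2$ the
  diameter of this polygon is at most $C\sqrt b$.

  Now let $x<y\le x+b$. Peel by layers around $x$, filling in finite holes,
  until all faces touching $B(x,C\sqrt b)$ are revealed. The rightmost revealed
  vertex $x'$ of $\partial H$ is within distance $C\sqrt b+1$ of $x$, and
  $x'\ge x+b$ with probability at least $c$. Repeat from $x'$ in the unrevealed
  half plane. After $k$ rounds, except with probability $e^{-ck}$, we have a
  path of length $Ck\sqrt b$ from $x$ to a boundary vertex in $[y,\infty)$.
  Likewise there is such a path from $y$ to $(-\infty,x]$. By planarity the two
  paths meet.
\end{proof}

\begin{lemma}\label{L:holder}
  For all $u,A>0$, with probability $1-O(n^{-A})$ we have
  $d(e_i,e_j)\le n^u|i-j|^{1/4}$ for all $i,j\in[-n,n]$.
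\end{lemma}

\begin{proof}
  By \ref{M1}, a piece has increment $(-i-1,-j-1)$ with probability
  $\frac13Z_{i+j+2}9^{-i-j}=3q_{i+j+1}$. Given the increment, its polygon is
  Boltzmann. Thus the decrease $Y$ of $L$ over a piece satisfies
  $\P(Y\ge x)\asymp x^{-1/2}$, and so does the perimeter of the polygon.

  Fix $b\le n^2$ and look at the first $N=\lceil n^u\sqrt b\rceil$ pieces. The
  following hold with probability $1-O(n^{-A})$, by binomial tail bounds. Some
  piece has $Y\ge b$. For each dyadic $x\le b$, at most $CN/\sqrt x$ pieces
  have $Y\ge x$. All perimeters are at most $n^{C(A,u)}$. By
  Lemma~\ref{L:boundary} we may also assume that in each polygon, boundary
  vertices $k$ edges apart are at distance at most $n^u\sqrt k$. If $t>0$ is
  the hitting time by $L$ of one of the levels $L_0-1,\dots,L_0-b$, it follows
  that
  \[
  d(e_0,e_t)\le Cn^u\sum_{\text{pieces}}\sqrt{Y\wedge b}
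  \le Cn^{2u}\sqrt b\,\log n .
  \]
  Since $A$ is arbitrary, this bound holds simultaneously for all $b\le n^2$
  and all starting times in $[-n,n]$.

  For $i<j$, let $t$ be the first time after $j$ at which $L$ is below its
  minimum over $[i,j]$. This is a hitting time of a new minimum both from $i$
  and from $j$. By Hoeffding's inequality, both depths are at most
  $n^u\sqrt{j-i}$ with superpolynomially high probability. Now use
  $d(e_i,e_j)\le d(e_i,e_t)+d(e_j,e_t)+1$ and decrease $u$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:regular}}

Fix $A$ and a small $u>0$. We write $a\lesssim b$ if $a\le r^{Cu}b$ for large
$r$, with $C$ absolute. Each of the finitely many events used below has
probability $1-O(r^{-A})$. At the end we take $u$ small in terms of $\delta$.

By mass transport, \eqref{eq:tail} and the exponential tail of the root degree,
all vertices of the faces in $B^*(f_0,r^3)$ have degree at most $r^u$. Applying
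\eqref{eq:tail} again, a ball of radius $\lesssim r$ about the root has volume
$\lesssim r^4$. Lemma~\ref{L:holder} gives the matching lower bound, and (a)
follows.

Let $n$ be a large power of $r$, and use the coupling \ref{M2}. The congestion
bound implies that the degrees of $\cG$ near the root and the fibres of $\psi$
have size $\lesssim1$. By Lemma~\ref{L:holder},
\begin{equation}\label{eq:holder}
  d(\psi(i),\psi(j))\lesssim|i-j|^{1/4}.
\end{equation}
Embed $\cG$ as in \ref{M3}, with $1/\eps$ a much larger power of $r$. By
\ref{M4}, applied also with cell size $2n\eps$, there is $a_*=r^{-C(A)}$ with
the following properties. The cells indexed by $[-n,n]$ lie in $D(0,1/10)$.
Cells meeting $D(0,1/2)$ have diameter at least $a_*$. Finally,
\begin{equation}\label{eq:round}
  \begin{array}{c}
  \text{a segment of $\eta$ in the unit disc with diameter $a\ge a_*/100$}\\
  \text{contains a disc of radius $\gtrsim a$.}
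  \end{array}
\end{equation}

\paragraph{A cover by few discs.}
Group the cells into \emph{blocks} of $r^4$ consecutive cells. Let $X$ be the
union of the cells within distance $r^{1+u}$ of $0$ in $\cG$. It is connected,
and contains the cell $\phi(v)$ for each $v$ within distance $r$ of the root of
$T$. For $z\in X$ let $\sigma_z$ be the least radius of a closed disc about $z$
containing a block. Then $a_*/2\le\sigma_z\le1/5$.

Call a cell $i$ \emph{near} if $\psi(i)$ is at distance $\lesssim r$ from the
root. By \eqref{eq:holder}, a path in $\cG$ that starts in $X$ and meets
$\lesssim1$ blocks consists of near cells. (Applying this block by block also
shows that the path stays in the coupled region.) We claim that for $z\in X$:
\begin{enumerate}[label=(\roman*),nosep]
\item all cells meeting $D(z,3\sigma_z/4)$ are near;
\item $D(z,2\sigma_z)$ contains a block of near cells.
\end{enumerate}
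A block meeting $D(z,3\sigma_z/4)$ must leave $D(z,7\sigma_z/8)$. By
\eqref{eq:round} it covers area $\gtrsim\sigma_z^2$ in $D(z,\sigma_z)$. So
there are $\lesssim1$ such blocks. The cells meeting a disc span a connected
graph, and (i) follows. In the same way, $\lesssim1$ blocks cross from
$D(z,3\sigma_z/2)$ to the outside of $D(z,2\sigma_z)$. Follow a path of cells
meeting $D(z,3\sigma_z/2)$ from $z$ to the block that defines $\sigma_z$, and
stop at the first block contained in $D(z,2\sigma_z)$. This gives (ii).

For each $j$, choose a maximal $2^{-j-2}$-separated set among the points
$z\in X$ with $2^{-j}\le\sigma_z<2^{-j+1}$. Let $\mathcal Z$ be the union of
these sets. The discs $D(z,\sigma_z/4)$, $z\in\mathcal Z$, cover $X$. For each
of the $O(\log r)$ values of $j$, the discs $D(z,2\sigma_z)$ have bounded
overlap. There are $\lesssim r^4$ near cells, so (ii) implies
\begin{equation}\label{eq:few}
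  |\mathcal Z|\lesssim1 .
\end{equation}
Put $D_z=D(z,\sigma_z/2)$, and for a cell $Y$ put
$a_Y=\min(\diam Y,\sigma_z)$. By \eqref{eq:round}, for each
$y\in Y\cap\overline{D_z}$,
\begin{equation}\label{eq:area}
  Y\cap D(y,a_Y/2)\text{ contains a disc of area }\gtrsim a_Y^2 .
\end{equation}

\paragraph{Proof of (b).}
Let $f_z$ equal $1$ on $D(z,\sigma_z/4)$, vanish outside $D_z$, and be radially
linear in between. Its oscillation on a cell $Y$ is at most $4a_Y/\sigma_z$,
and is zero unless $Y$ meets $D_z$. By \eqref{eq:area} the squares of these
oscillations sum to $\lesssim1$. Together with \eqref{eq:few}, this shows that
$g(i)=\max_zf_z(\eta(i\eps))$ has energy $\lesssim1$ on $\cG$. By the bounds on
path lengths and congestion in \ref{M2}, $g\circ\phi$ has energy $\lesssim1$ on
$T$. It equals $1$ on the ball of radius $r$, and by (i) it is supported within
distance $\lesssim r$ of the root.

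\paragraph{Proof of (c).}
Given $x,x'\in D_z$, join both by line segments to a uniform point of $D_z$.
Choose a simple path in $\cG$ from a cell containing $x$ to one containing
$x'$, using only cells that meet these segments. Averaging the path gives a
unit flow. If $y$ is a point of $Y\cap\overline{D_z}$ closest to $x$, the first
segment meets $Y$ with probability at most $Ca_Y/(a_Y+|y-x|)$. By
\eqref{eq:area}, the sum over $Y$ of the squares of these probabilities is
\[
\lesssim\int_{D(z,\sigma_z)}\frac{d^2y}{(|y-x|+a_*)^2}\lesssim1 .
\]
The second segment is treated in the same way, so the flow has energy
$\lesssim1$. Since $X$ is connected, \eqref{eq:few} lets us join any two cells
of $X$ by $\lesssim1$ such flows. By (i) they use only near cells. Sending them
to $T$ along the paths of \ref{M2} proves (c). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local limits along connected sets}\label{sec:limits}

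Fix an admissible sequence. Call a vertex $x$ \textbf{$(r,\delta)$-good} if all
degrees in $B(x,4r^2)$ are at most $C_0\log r$ and all vertices of $B(x,r^2)$
are $(r,\delta)$-regular. Here $C_0$ is a large absolute constant.

\begin{lemma}\label{L:good}
  Fix $\delta$ and a large enough $r$. With probability tending to $1$ as
  $n\to\infty$, all but $C|S_n|/r^3$ vertices of $S_n$ are $(r,\delta)$-good.
\end{lemma}

\begin{proof}
  Call a face bad if one of its vertices is not good. This property is
  $r^3$-local for large $r$. Indeed, either the degree bounds hold and all
  relevant faces are within dual distance $Cr^2\log r$, or a nearest violation
  is visible within that distance.

  If $f_0$ is bad, some face of $B^*(f_0,r^3)$ has a vertex which is irregular
  or has degree above $C_0\log r$. By mass transport, \eqref{eq:tail} and
  Cauchy--Schwarz, this has probability at most $r^C$ times the square root of
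  the probability that the root is such a vertex. By
  Proposition~\ref{P:regular} it is at most $r^{-3K}$, provided $C_0$ and $r$
  are large.

  Let $F_n$ be the set of faces incident to $S_n$. It is connected, and
  $|F_n|\ge|S_n|/3$. By Theorem~\ref{thm:rare}, summed over $m$, with
  probability tending to $1$ at most $|F_n|/r^3$ faces of $F_n$ are bad. Apply
  this first with one fixed pair $(r,\delta)$. Half the faces of $F_n$ are then
  incident to vertices of $S_n$ of bounded degree, so $|F_n|\le C|S_n|$. Each
  vertex of $S_n$ that is not good lies on a bad face of $F_n$, and the lemma
  follows.
\end{proof}

The degree bound in Lemma~\ref{L:good} shows that $(M_n,\rho_n)$ is tight. Let
$(M,\rho)$ be a subsequential limit. It is infinite, because $|S_n|\to\infty$.
Goodness is a local property, so $\rho$ fails to be $(r,\delta)$-good with
probability $O(r^{-3})$. By the Borel--Cantelli lemma, almost surely,
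\begin{equation}\label{eq:eventually}
  \text{for every $\delta$, the root of $M$ is $(r,\delta)$-good for all large $r$.}
\end{equation}
The exponents follow from \eqref{eq:eventually} by deterministic arguments of
the kind used in \cite{BJKS}.

\begin{proof}[Proof of the exponents in Theorem~\ref{thm:main}]
  The volume estimate is immediate. By (c), the resistance from any
  $y\in B(\rho,r)$ to $B(\rho,r)^c$ is at most $r^{o(1)}$. A mean exit time is
  at most this resistance times the volume, so
  \begin{equation}\label{eq:exit}
    \max_y\mathbf E_y\tau_r\le r^{4+o(1)} .
  \end{equation}

  For the lower bound fix a small $\delta$ and let $R=r^{1+\delta}$. Let $g$ be
  the voltage of the unit current from $\rho$ to $B(\rho,R)^c$, where it is set
  to zero. Then $\mathbf E_\rho\tau_R=\sum_yg(y)\deg y$. Let $b$ be the maximum
  of $g$ at distance $r$ from $\rho$, and put $\bar g=g\wedge b$. By the
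  maximum principle, $g=\bar g$ at distances $r$ and more, and $\bar g=b$ along
  some path from $\rho$ to distance $r$. Pairing the current with $\bar g$
  gives $\cE(\bar g)\le b$. Pairing it with the function $h$ that attains the
  conductance in (b) gives $1\le\cE(\bar g)\cE(h)$. Hence $b\ge r^{-\delta}$.

  Let $s=\lfloor r^{1-5\delta}\rfloor$. The path contains $r^{4\delta}/4$
  vertices whose balls of radius $s^{1+\delta}$ are disjoint. In one of these
  balls, with centre $x$, the energy of $\bar g$ is at most $4br^{-4\delta}$.
  The vertex $x$ is $(s,\delta)$-regular, so on $B(x,s)$ we have
  $(b-\bar g)^2\le4br^{-3\delta}\le b^2/4$. Therefore
  $\mathbf E_\rho\tau_R\ge\frac12r^{-\delta}s^{4-\delta}$. As $\delta$ is
  arbitrary, $\mathbf E_\rho\tau_r=r^{4+o(1)}$.

  Given $k$, choose $r=k^{1/4+o(1)}$ with $\mathbf E_\rho\tau_r\ge2k$. The
  Markov property and \eqref{eq:exit} give
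  $\mathbf P_\rho(\tau_r>k)\ge k^{-o(1)}$. By reversibility and
  Cauchy--Schwarz,
  \[
  p_{2k}(\rho,\rho)\ge\frac{\mathbf P_\rho(\tau_r>k)^2}{\vol B(\rho,r)}
  \ge k^{-1-o(1)} .
  \]
  For the upper bound let $v(y)=\sum_j(1-1/k)^jp_j(\rho,y)/\deg y$. Then
  $\sum_yv(y)\deg y=k$ and $\cE(v)\le2v(\rho)$. Some $y\in B(\rho,k)$ has
  $v(y)\le1$, so (c) gives $(v(\rho)-1)_+^2\le k^{o(1)}v(\rho)$. Thus
  $v(\rho)\le k^{o(1)}$. Since $p_{2j}(\rho,\rho)$ decreases in $j$, we get
  $p_{2k}(\rho,\rho)\le k^{-1+o(1)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recurrence via capacity and circle packing}\label{sec:rec}

The next lemma is deterministic. It is a weighted form of the lemma on
supported points in \cite{BS,GN}, combined with the star-tree transform of
\cite{GN}. The number of exceptional vertices is bounded in terms of the total
mass of a measure, whatever the size of the graph. We will take this measure to
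be the energy of a cutoff function.

\begin{lemma}\label{L:capacity}
  There is an absolute constant $C_1$ such that the following holds. Let $G$ be
  a finite loopless planar map, let $\nu$ be a measure of total mass $|\nu|$ on
  its vertices, and let $t\ge C_1$. For all but at most $t^{12}|\nu|$ vertices
  $x$, there is a function $g$ with values in $[0,1]$ such that
  \[
  g(x)=1,\qquad\nu(g>0)\le1,\qquad
  \sum_{uv}\frac{(g(u)-g(v))^2}{\deg u+\deg v}\le\frac{C_1}{\log t}.
  \]
\end{lemma}

\begin{proof}
  Subdivide each edge. Replace the star of each vertex $v$ by a balanced binary
  tree with root $v$, whose leaves are the midpoints of the edges at $v$. An
  edge at depth $j$ of this tree has at most $3\cdot2^{-j}\deg v$ leaves below
  it. By Cauchy--Schwarz with weights $2^j$, the sum of $(g(v)-g(y))^2$ over
  the leaves $y$ is at most $3\deg v$ times the energy of $g$ on the tree. So
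  the sum in the statement is at most a constant times the energy of $g$ in the
  new graph. Extend this graph to a simple triangulation $G'$ of bounded
  degree. It suffices to find a set $W$ with $\nu(W^c)\le1$ whose resistance
  from $x$ in $G'$ is at least $c\log t$.

  Pack $G'$ as in Lemma~\ref{L:annulus}, and spread each mass $\nu(v)$
  uniformly over the disc of $v$. We may assume that $t$ is a power of two.
  Call a dyadic square \emph{massive} if its mass exceeds $t^{-5}$, and
  \emph{branching} if at least two of its four children are massive. Minimal
  massive squares are disjoint, so there are at most $t^5|\nu|$ branching
  squares.

  Let the disc of $x$ have centre $z$ and radius $a$, and let $\sigma$ be the
  power of two in $[a,2a)$. The disc $D(z,ta/2)$ meets at most four dyadic
  squares of side $t\sigma$. Call $x$ exceptional if one of them contains a
  branching square of side at least $\sigma/t$. A branching square of side $b$
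  accounts only for discs that have radius at least $b/(2t)$ and lie within
  distance $Ct^2b$ of it. There are at most $Ct^6$ of these. So at most
  $Ct^{11}|\nu|$ vertices are exceptional.

  Suppose that $x$ is not exceptional. Each of the four squares then has at
  most one massive subsquare of side $\sigma/t$. Call these subsquares
  \emph{spots}. The other subsquares of that side have total mass at most
  $4/t\le1/2$. Let $W$ consist of the vertices with centres outside
  $D(z,ta/4)$, and of those whose discs meet a spot and have radius at most
  $4\sigma/t$. The disc of any other vertex lies in $D(z,ta/2)$, and at least
  half of its area is outside the spots. Hence $\nu(W^c)\le1$.

  By Lemma~\ref{L:annulus}, the first part of $W$ has resistance at least
  $c\log t$ from $x$. The discs of $W$ coming from a given spot lie within
  distance $10\sigma/t$ of its centre. If there are any, that centre is at
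  distance more than $a/2$ from $z$, and Lemma~\ref{L:annulus} applies again.
  Adding at most five conductances completes the proof.
\end{proof}

\begin{proof}[Proof of recurrence in Theorem~\ref{thm:main}]
  Take $\delta=1/2$, a large $r$, and $t=r^{1/48}$. Assume that $|S_n|>r$.
  Choose a maximal set $\mathcal N$ of good vertices of $S_n$ at mutual
  distances more than $r/2$. The balls of radius $r/4$ about them are disjoint.
  Since $S_n$ is connected, each contains at least $r/4$ vertices of $S_n$.
  Thus $|\mathcal N|\le4|S_n|/r$.

  For $a\in\mathcal N$, property (b) gives a function $h_a$ with values in
  $[0,1]$ and energy at most $\sqrt r$, which equals $1$ on $B(a,r)$ and
  vanishes outside $B(a,r^{3/2})$. Apply Lemma~\ref{L:capacity} to the ball
  $B(a,2r^2)$, with
  \[
  \nu_a(v)=\sum_{uv}(h_a(u)-h_a(v))^2,\qquad|\nu_a|\le2\sqrt r ,
  \]
  the sum being over the edges at $v$. At most $2r^{3/4}$ vertices are
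  exceptional for each $a$, and at most $8r^{-1/4}|S_n|$ in total.

  Let $x\in S_n$ be good and not exceptional. Choose $a\in\mathcal N$ within
  distance $r/2$ of $x$, let $g$ be the function from the lemma, and put
  $f=\min(g,h_a)$. An edge contributes to $\cE(f)$ only if both $g$ and $h_a$
  are positive at one of its endpoints. Therefore
  \[
  \cE(f)\le\nu_a(g>0)+2C_0\log r\cdot\frac{C_1}{\log t}\le C_2,
  \]
  where $C_2$ is absolute. Let $k\le r/2$ and let $\Delta_k$ be the largest
  degree in $B(x,k)$. On this ball,
  $f=g\ge1-k\sqrt{2C_1\Delta_k/\log t}$. Using $2f\wedge1$ as a test function,
  we conclude that
  \begin{equation}\label{eq:final}
    8C_1k^2\Delta_k\le\log t\quad\text{implies}\quad
    \Ceff\big(B(x,k),B(x,r^2)^c\big)\le4C_2 .
  \end{equation}

  For fixed $k$ and $r$, the statement \eqref{eq:final} is local. By
  Lemma~\ref{L:good}, it holds at the root of $M$ with probability at least
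  $1-Cr^{-1/4}$. Letting $r\to\infty$, we find that almost surely
  $\Ceff(B(\rho,k),\infty)\le4C_2$ for every $k$. A transient graph carries a
  unit flow to infinity with finite energy. The energy of this flow outside
  $B(\rho,k)$ tends to zero, which forces $\Ceff(B(\rho,k),\infty)\to\infty$.
  Hence $M$ is recurrent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness and extensions}\label{sec:ext}

\paragraph{The threshold $\log n$.}
Every triangulation of small logarithmic size appears somewhere in $T_n$. This
is what limits Theorem~\ref{thm:main}.

\begin{prop}\label{P:sharp}
  There are $c>0$ and connected sets $S_n$ in $T_n$, with $|S_n|\ge c\log n$,
  such that $(T_n,\rho_n)$ has an almost surely transient subsequential limit.
\end{prop}

\begin{proof}
  We use a variant of an example in \cite{GN}. Take a complete binary tree of
  height $h$. Replace each edge in the $j$th level from the leaves by $j^2$
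  parallel edges. The resulting map $G_h$ has $O(2^h)$ edges and uniformly
  integrable degrees. Its local limit contains a ray with resistances $j^{-2}$,
  so the limit is transient. Extend $G_h$ to a triangulation $Q_h$ of a
  triangle, with $v=O(2^h)$ vertices. As in \cite{BS}, this can be done so that
  old degrees grow by a bounded factor and new degrees are bounded. The degrees
  remain uniformly integrable, so the uniformly rooted maps $Q_h$ are tight
  \cite{BLS}. Rooted at a uniform vertex of $G_h$, they have transient
  subsequential limits.

  In a Boltzmann $\ell$-gon, a prescribed sequence of at most $Cv$ peeling
  steps reveals a copy of $Q_h$ attached to a given side. This has probability
  $\alpha^{v-2}Z_{\ell+1}/Z_\ell\ge\alpha^v$. Try this repeatedly, starting
  afresh at each deviation. The $\P_B$-probability of having $n$ vertices and
  no copy of $Q_h$ is then at most $(1-\alpha^v)^{cn/v}$. Choose $h$ maximal
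  with $\alpha^v\ge n^{-1/2}$, so that $2^h\asymp\log n$. The last bound is
  $o(n^{-5/2})$, so $T_n$ contains a copy of $Q_h$ with probability tending to
  $1$. Let $S_n$ be the vertex set of $G_h$ in this copy, and the whole vertex
  set if there is no copy.
\end{proof}

\paragraph{The half plane.}
Peel $T$ by layers, filling in finite holes, until the perimeter equals $n$.
The boundary cycle is at distance $o(n)$ from the root \cite{An03}. Let $S_n$
be this cycle together with a shortest path to the root. The unrevealed map is
the UIPT of the $n$-gon. Seen from a uniform boundary vertex, it converges to
$H$ \cite{An05}. Any limit $M$ therefore contains a copy of $H$, and
Theorem~\ref{thm:main} gives a new proof of the theorem of Angel and Ray
\cite{AR}.

\paragraph{Resistance growth.}
Our argument gives a bounded conductance between scales that are far apart. It
does not determine how fast the resistance to distance $r$ grows in $M$. We
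expect the order $\log r$ for every admissible sequence, with a constant that
depends on the sets $S_n$.

\paragraph{Inclusion.}
Angel and Ray ask whether $H$ can be coupled to be a subgraph of $T$ itself. We
do not answer this. Theorem~\ref{thm:rare} transfers quantitative estimates
from $T$ to all the limits above without such a coupling.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
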